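# A short proof of naturality of the contact invariant under positive rational contact surgery

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mark and Tosun proved that the Heegaard Floer contact invariant is natural under positive rational contact surgery, and they identified the relevant Spin$^c$ structure. We give a short proof. Filling in the lens space summand of their cobordism with a linear plumbing turns it into the cobordism that caps off several binding components of an open book. One holomorphic triangle then gives naturality, and a winding number gives the Chern class. The argument treats all positive coefficients at once and needs no torsion hypothesis.

## 1. Introduction

Floer homology has coefficients in $\mathbb F=\mathbb Z/2$. The lens space $L(q,r)$ is $-q/r$ surgery on the unknot, and $L(1,0)=S^3$.

Let $K$ be an oriented nullhomologous Legendrian knot in a closed contact 3-manifold $(Y,\xi)$. Fix a Seifert surface $G$, use it to define $\operatorname{rot}(K)$, and put $t=\operatorname{tb}(K)$. For a rational number $\kappa>0$ write
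$$t+\kappa=p/q \text{ in lowest terms},\qquad p=mq-r,\qquad 0\le r<q.$$
Contact $\kappa$-surgery on $K$, with all stabilizations negative, gives a contact structure $\xi^-_\kappa$ on $Y_{p/q}(K)$.

Surgery with coefficient $q/r$ on a meridian of $K$ gives $Y\#-L(q,r)$. Attaching a 2-handle along $K$ with framing $m$ then gives the *rational surgery cobordism*
$$W:Y\#-L(q,r)\to Y_{p/q}(K).$$
Let $\widetilde G\in H_2(W)$ consist of $q$ copies of $G$ and $q$ copies of the core of the handle, closed up in the lens space summand.

**Theorem 1.** *There are a Spin$^c$ structure $\mathfrak s$ on $W$ and a generator $\tilde c$ of a summand $\widehat{HF}(L(q,r),\mathfrak t)\cong\mathbb F$ such that*

1. $F_{-W,\mathfrak s}(c(\xi)\otimes\tilde c)=c(\xi^-_\kappa)$;
2. $\pm\langle c_1(\mathfrak s),\widetilde G\rangle=p+(\operatorname{rot}(K)-\operatorname{tb}(K))q-1$.

*The class $\tilde c$ depends only on $q$ and $r$.*

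**Previous results.** Naturality for $\kappa=1$ is due to Ozsváth–Szabó [OS3] and Lisca–Stipsicz [LS1]. For integer $\kappa$, part (1) follows from Baldwin's capping-off theorem [B] together with [LS2, Proposition 4.1]. The general case is the main theorem of Mark and Tosun [MT, Theorem 1.1], who prove (2) when $c_1(\xi)$ and $c_1(\xi^-_\kappa)$ are torsion.

Wan [W] later determined the sign in (2) for integer surgeries between rational homology spheres. Min and Varvarezos [MV] used bordered Floer homology to reprove and extend part of the nonvanishing criterion that [MT] deduces from Theorem 1. For general $\kappa$, the only proof of Theorem 1 that I know is the one in [MT]. It uses:

- a naturality theorem for "reducible open book surgery", proved with a Künneth argument in knot Floer homology;
- a combinatorial proof that certain lens space diagrams are "HKM strong";
- a comparison of $d_3$-invariants with the correction terms of lens spaces, to obtain (2);
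- the daisy relation, to reach $\kappa<1$.

**What is new.** The proof below needs none of these and uses no result of [MT]. It also proves (2) without the torsion hypotheses.

The idea is to replace $W$ by the trace $X$ of the usual integral chain presentation of $p/q$ surgery. We show that $-X$ is an ordinary capping-off cobordism, for several boundary components at once. Since $X$ is the union of $W$ and a plumbing, $\tilde c$ arises as the relative invariant of the plumbing. No Heegaard diagram of a lens space is examined.

The Heegaard triple and the positivity argument in Section 3 are adapted from Baldwin [B]. The move in Section 4 is that of Lisca–Stipsicz [LS2], and for $\kappa\ge1$ iterating it gives the open book used in [MT]. Chern classes in capping-off triples were also studied in [B] and [W]. The use of winding numbers on the page follows Etnyre–Ozbagci [EO]. We prove the versions of these results that we need.

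## 2. Standard facts

We write $\tau_J$ for the right-handed Dehn twist along $J$.

**(S1) Surgery diagrams** [DG, DGS]. There are integers $\rho,\ell\ge1$ and $\nu_1,\dots,\nu_\ell\ge0$, with $\nu_\ell\ge1$ if $\ell>1$, such that $\xi^-_\kappa$ has the following diagram. Do contact $(+1)$-surgery on $\rho$ Legendrian push-offs $K_1,\dots,K_\rho$ of $K$. Put $K^{(0)}=K_\rho$, and let $K^{(j)}$ be a push-off of $K^{(j-1)}$ with one negative stabilization. For $1\le j\le\ell$, do contact $(-1)$-surgery on $\nu_j$ parallel copies of $K^{(j)}$. We will not need the values of these integers.

**(S2) Open books** [E]. A Legendrian link lies in a Legendrian graph whose ribbon is a page of a supporting open book, and the page framing is the contact framing. Contact $(\pm1)$-surgery on a Legendrian curve $J$ in the page composes the monodromy with $\tau_J^{\mp1}$.

**(S3) Stabilization** [BEV, Lemma 6.5; LS2, §4]. Let $J$ be an oriented Legendrian curve in a page $S$, and let $\delta$ be an arc from $\partial S$ to the right side of $J$. Positively stabilize along the arc in the frontier of a regular neighborhood of $J\cup\delta$. The new page is $S$ with a small hole near the end of $\delta$. The boundary $B$ of the hole, the stabilization curve $C$, and $J$ bound a pair of pants, with oriented boundary $B+C-J$. A curve parallel to $B$ is a negatively stabilized push-off of $J$.

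**(H1) The contact class** [HKM, Theorem 3.1]. Let $(S,\phi)$ support $\xi$, and let $a_1,\dots,a_g$ be disjoint arcs cutting $S$ into a disk. Let $a'_j$ be the *positive push-off* of $a_j$: its endpoints are moved along the oriented boundary, and it crosses $a_j$ once. On the union of two pages $\Sigma=S_{1/2}\cup-S_0$, put $\alpha_j=a_j\cup a_j$ and $\beta_j=a'_j\cup\phi(a'_j)$. Place $z$ in $S_{1/2}$ outside the thin strips. Then the points $a_j\cap a'_j\subset S_{1/2}$ form a cycle in $\widehat{CF}(\Sigma,\beta,\alpha,z)$ representing $c(\xi)$.

**(H2) Cobordism maps** [OS1, §8; OS2, §§2–3].

- Two Whitney triangles give the same Spin$^c$ structure exactly when they differ by Whitney disks spliced in at the corners.
- A triple is admissible for the hat maps if no nonzero, nonnegative domain with $n_z=0$ is a sum of doubly periodic domains.
- The composite of two Spin$^c$ cobordism maps is the sum of the maps of all Spin$^c$ structures on the union with the given restrictions.
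- A blow-up of $S^3\times I$ induces an isomorphism if $c_1$ is $\pm1$ on each exceptional class.

**(H3) The Chern class formula** [OS2, Proposition 6.3]. For a triangle $\psi$ and a triply periodic domain $\mathcal P$ with homology class $H(\mathcal P)$,
$$\langle c_1(\mathfrak s_z(\psi)),H(\mathcal P)\rangle=\hat\chi(\mathcal P)-2n_z(\mathcal P)+\#\partial\mathcal P+2\sigma(\psi,\mathcal P).$$
The Euler measure $\hat\chi(\mathcal P)$ is the obstruction to extending the tangent field of $\partial\mathcal P$ over $\mathcal P$. The term $\#\partial\mathcal P$ counts boundary curves with multiplicity.

We need the dual spider number $\sigma$ only when $\psi$ is a disjoint union of triangular regions. Choose a point in each region and join it by legs to the three sides. Then $\sigma$ is the sum of the multiplicities of $\mathcal P$ at these points, minus the number of crossings of the legs with the inward push-off of $\partial\mathcal P$.

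## 3. Capping off several boundary components

Let $(S',\phi')$ support $(Y',\xi')$, and let $B_1,\dots,B_k$ be some, but not all, of the components of $\partial S'$. Capping them with disks gives an open book $(S,\phi)$ supporting some $(Y,\xi)$. The centers of the caps sweep out knots $T_1,\dots,T_k\subset Y$.

Attaching page-framed 2-handles along the $B_i$ gives a cobordism from $Y'$ to $Y$. Call it $-X$. Thus $X$ goes from $Y$ to $Y'$, and $-X$ can also be read as going from $-Y$ to $-Y'$. The page $S'$ and the cores of these handles form a copy of $S$ in $X$, isotopic to a page of $Y$.

A properly embedded oriented arc $a\subset S'$ sweeps out a disk $D_a\subset Y'$ with boundary $\phi'a-a$. This defines an isomorphism $H_1(S',\partial S')\cong H_2(Y',S')$. If $a\in H_1(S',\partial S')$ and $\phi'a-a$ bounds a 2-chain $Q$ in $S$, put
$$h(a)=[Q-D_a]\in H_2(X).$$
Since $H_2(S)=0$, this is the only class with image $-[D_a]$ in $H_2(X,S)$.

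Fix an oriented trivialization of the tangent bundle of the *capped* surface $S$. Let $\operatorname{wind}$ be the total turning of the tangent vector of a curve or arc, measured in full turns. Put
$$\omega(a)=\operatorname{wind}(\phi'a)-\operatorname{wind}(a).$$
A Dehn twist along a curve $C$ inserts a copy of $\pm C$ into an arc at each crossing, which adds $\pm\operatorname{wind}(C)$ to its winding. Since $\phi'$ is a product of twists, $\omega$ is a homomorphism $H_1(S',\partial S')\to\mathbb Z$.

Both $\omega(a)$ and $[D_a]\in H_2(X,S)$ may equally be computed after capping off any of the $B_i$ that $a$ does not meet.

**Proposition 2.** *Suppose each $T_i$ is nullhomologous. Then there is a Spin$^c$ structure $\mathfrak s$ on $X$ with*
$$F_{-X,\mathfrak s}(c(\xi))=c(\xi')\qquad\text{and}\qquad\langle c_1(\mathfrak s),h(a)\rangle=\varepsilon\,\omega(a)$$
*whenever $h(a)$ is defined. The sign $\varepsilon=\pm1$ depends only on orientation conventions.*

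*Proof.* **Step 1: the triple.** Choose arcs $a_1,\dots,a_g$ cutting $S'$ into a disk, such that $a_i$ joins $B_i$ to $\partial S$ for $i\le k$ and the remaining arcs cut $S$ into a disk. Form $(\Sigma,\beta,\alpha,z)$ as in (H1). Define a third set of curves as follows.

- For $i\le k$, let $\gamma_i\subset S'_{1/2}$ be parallel and very close to $B_i$.
- For $j>k$, let $\gamma_j=a''_j\cup\phi'(a''_j)$, where $a''_j$ is the positive push-off of $a'_j$.

For $i\le k$, the curves $\beta_i$ and $\gamma_i$ are the meridian and page longitude of $B_i$. So $(\Sigma,\beta,\gamma,\alpha,z)$ computes $F_{-X}$ [OS2, Lemma 5.2].

For each $j\le g$, the curves $\beta_j,\gamma_j,\alpha_j$ bound a small triangle $\Delta_j\subset S'_{1/2}$ with vertices $\theta_j,x_j,y_j$, as below. The labels $f_0,\dots,f_6$ denote the multiplicities of a domain in the seven sectors.

```
              \  f1   /
               \     /
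                \   /
                 \ /
                  x
        f6       / \       f2
              γ /   \ α
               /  f0 \
   -----------θ-------y-----------  β
        f5   /    f4   \   f3
```

The point $\Theta=\{\theta_j\}$ is the top generator for $(\beta,\gamma)$, and $\mathbf y=\{y_j\}$ represents $c(\xi')$. Put $\mathbf x=\{x_j\}$. The union of the $\Delta_j$ is a class $\psi_0\in\pi_2(\Theta,\mathbf x,\mathbf y)$ with a unique holomorphic representative. Let $\mathfrak s=\mathfrak s_z(\psi_0)$.

Sector 4 always lies in the region of $z$, and so does sector 1 when $j>k$. For $i\le k$, sector 1 lies between $\gamma_i$ and $B_i$. Mark it with a point $w_i$. Only $\gamma_i$ separates $w_i$ from $z$.

**Step 2: a local calculation.** Consider a nonnegative domain that either belongs to a class in some $\pi_2(\Theta,\mathbf x,\mathbf y')$, in which case put $e=1$, or is periodic, in which case put $e=0$. Suppose that $f_1=f_4=0$ at $\Delta_j$. The corner conditions at $x_j$, $\theta_j$ and $y_j$ read
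$$f_0-f_2-f_6=e,\qquad f_0+f_5-f_6=e,\qquad f_0+f_3-f_2\le e.$$
The first two give $f_2+f_5=0$, so $f_2=f_5=0$ and $f_0=e+f_6$. The third then gives $f_3=f_6=0$. Hence the domain equals $e\Delta_j$ near $\Delta_j$. If $e=1$, it follows that $y_j\in\mathbf y'$.

**Step 3: only $\psi_0$ contributes.** For $i\le k$, the curve $\gamma_i$ does not occur in the boundary of any doubly periodic domain. For the pair $(\beta,\gamma)$, this is because $\gamma_i$ is the only curve having nonzero intersection number with $\beta_i$. For $(\gamma,\alpha)$, the coefficient of $\gamma_i$ is the intersection number of $T_i$ with a closed surface in $Y$, which is zero.

Therefore $n_{w_i}=n_z$ on sums of doubly periodic domains. The same equality holds on all $(\beta,\alpha)$-disks and on $\psi_0$. By (H2), it holds on every $\psi\in\pi_2(\Theta,\mathbf x,\mathbf y')$ with $\mathfrak s_z(\psi)=\mathfrak s$.

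If such a $\psi$ is nonnegative and has $n_z=0$, then Step 2 applies for all $j$. So $\mathbf y'=\mathbf y$, and $\psi-\psi_0$ is a periodic domain that vanishes near every $\Delta_j$. Every curve contains a side of some $\Delta_j$, so this domain has no boundary and is zero. The same argument with $e=0$ proves admissibility. Thus the chain map for $\mathfrak s$ sends $\mathbf x$ to $\mathbf y$.

**Step 4: $\mathbf x$ represents $c(\xi)$.** For $i\le k$, the curve $\gamma_i$ meets the $\alpha$-curves only at $x_i$. Other $\gamma$-curves may cross $\alpha_i$ in $S'_0$. Slide them along $\alpha_i$ over $\gamma_i$, starting with the crossing nearest $B_i$. In $S$, each slide is an isotopy of an arc $\phi(a''_j)$ across a cap. We end with a diagram (H1) for $(S,\phi)$, stabilized $k$ times in the region of $z$. In that diagram $\mathbf x$ represents $c(\xi)$.

We check that each handleslide map fixes $\mathbf x$. In its triple $(\Sigma,\gamma^{\rm new},\gamma,\alpha)$, let $\gamma_j^{\rm new}$ run along $a'_j$ in $S'_{1/2}$ for $j>k$. Step 2 applies for these $j$, and the other coordinates of the output are forced. So a nonnegative triangle out of $\mathbf x$ with $n_z=0$ differs from the small one by a periodic domain involving only curves of index at most $k$. No $\alpha_i$ occurs, since it has $z$ on both sides. The difference is therefore a combination of the thin domains between $\gamma_i$ and $\gamma_i^{\rm new}$. A nonzero such combination is negative somewhere outside the small triangles. Hence only the small triangle contributes, and admissibility follows in the same way.

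This proves the first claim.

**Step 5: the Chern class.** Let $\mathcal P$ be a periodic domain with $n_z=0$. Suppose its multiplicity changes by $s$ on leaving $\Delta_j$ through one side. That side contributes $|s|$ to $\#\partial\mathcal P$ and $\min(s,0)$ to $\sigma$, hence $s$ to $\#\partial\mathcal P+2\sigma$. The total contribution of $\Delta_j$ is
$$2f_0+(f_2-f_0)+(f_4-f_0)+(f_6-f_0)=f_1+f_4,$$
where we used $f_0+f_1=f_2+f_6$. So (H3) becomes
$$\langle c_1(\mathfrak s),H(\mathcal P)\rangle=\hat\chi(\mathcal P)+\sum_{i\le k}n_{w_i}(\mathcal P).\tag{$*$}$$

Now let $a$ be an integer combination of the $a_j$ with $\phi'a-a=\partial Q$ in $S$. For the moment take $a'_j=a_j$. Give $S'_0$ the multiplicities of $Q$. Give the collar between $B_i$ and $\gamma_i$ the multiplicity of $Q$ on the $i$th cap, and give the rest of $S'_{1/2}$ multiplicity zero. Pushing each $a'_j$ back off $a_j$ produces a periodic domain $\mathcal P$ with $n_z=0$, and does not change the Euler measure.

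The class $H(\mathcal P)$ is formed by adding compressing disks to $\mathcal P$. The disks of $\alpha_j$ and $\beta_j$ together form $D_{a_j}$, and those of $\gamma_1,\dots,\gamma_k$ are the caps. Hence $H(\mathcal P)=\varepsilon h(a)$ for a universal sign $\varepsilon$.

Each cap has Euler measure 1, so the right side of $(*)$ is $\hat\chi(Q)$. In our trivialization of $TS$, this obstruction is the winding number of $\partial Q$, which is $\omega(a)$. ∎

The same function $\omega$ computes rotation numbers.

**Lemma 3.** *Let $J\subset S$ be a Legendrian curve with Seifert surface $G$. Write $[G]=-[D_a]$ in $H_2(Y,S)$, where $a\in H_1(S,\partial S)$. Then $\operatorname{rot}(J)=\operatorname{wind}(J)+\omega(a)$.*

*Proof.* Relative to $J$, the surface $G$ is homologous to $Q-D_a$, where $Q$ is a 2-chain in $S$ with $\partial Q=J+\phi a-a$. The rotation number is the obstruction to extending the tangent field of $J$ to a nonzero section of $\xi$ over this chain. Away from the binding, projection along the Reeb field identifies $\xi$ with the tangent planes of the pages.

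On the disk swept out by an arc, use the tangent field of the moving arc. It is singular only at the two binding points, where it is radial. The disk crosses the binding with opposite signs at these points, so their contributions cancel. The obstruction over $Q$ is $\operatorname{wind}(\partial Q)=\operatorname{wind}(J)+\omega(a)$. ∎

## 4. Rational surgery is undone by capping off

Let $(S,\phi)$, $J$, $\delta$, $B$ and $C$ be as in (S3), and let $n\ge1$. The *$n$-move along $J$* replaces $S$ by the stabilized page and $\phi$ by
$$\phi^+=\tau_C\,\tau_J^{-1}\,\tau_B^{\,n-1}\circ\phi .$$
By (S2) and (S3), it performs contact $(+1)$-surgery on $J$ and contact $(-1)$-surgery on $n-1$ copies of a negatively stabilized push-off of $J$. Call the resulting manifold $Y^+$. Let $d$ be the cocore of the new 1-handle of the page.

**Lemma 4.**

(a) *Capping off $B$ gives back $(S,\phi)$.*

(b) *The associated cobordism $X:Y\to Y^+$ is a 2-handle attached along $J$ with framing $n$ relative to the page. In this Kirby diagram, $B$ with its page framing is a $0$-framed meridian of $J$ with linking number $-1$.*

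(c) *For one orientation of $d$, the class $[D_d]\in H_2(X,S)$ is the core of this handle, with boundary $J$, and $\omega(d)=\operatorname{wind}(J)+n-1$.*

*Proof.* After capping, $C$ is isotopic to $J$ and $B$ bounds a disk. This gives (a).

Smoothly, a stabilized push-off of $J$ is a push-off with its framing lowered by one. Sliding it over the $(+1)$-framed $J$ turns it into a $0$-framed meridian with linking number $-1$. The $n-1$ surgered copies thus become $(-1)$-framed meridians, and blowing them down raises the framing of $J$ to $n$. Attaching a handle along a $0$-framed meridian gives the surgery trace turned upside down. All identifications used here and in (a) are the identity outside a solid torus neighborhood $V$ of $J\cup\delta$, so they are consistent up to isotopy. This gives (b).

The arc $d$ is fixed by $\phi$ and misses $J$. It crosses the pair of pants between $C$ and $B$. So, for one orientation of $d$, the map $\phi^+$ inserts into $d$ one copy of $C$ and $n-1$ copies of $-B$. In the capped surface, $\operatorname{wind}(C)=\operatorname{wind}(J)$ and $\operatorname{wind}(B)=-1$. This gives the formula for $\omega(d)$.

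It also shows that $\partial D_d$ is homologous to $J$ in the annulus $V\cap S$. Both $D_d$ and the core lie in the union of $V\times I$ and the handle, which is contractible. So they agree in $H_2(X,S)$. ∎

We return to the setting of Theorem 1. There is a unique expansion
$$\frac pq=[m_1,\dots,m_k]=m_1-\cfrac1{m_2-\cfrac1{\ddots-\cfrac1{m_k}}},\qquad m_2,\dots,m_k\ge2.$$
Here $m_1=m$ and $[m_2,\dots,m_k]=q/r$, with $k=1$ when $r=0$.

Consider the chain that starts with $K$ and in which each later component is a meridian of the previous one, with linking number $-1$. Let $X:Y\to Y_{p/q}(K)$ be its trace with framings $m_1,\dots,m_k$. Closing up the cores with $G$ and with the meridian disks gives classes $v_1,\dots,v_k\in H_2(X)$. They satisfy $v_i^2=m_i$ and $v_i\cdot v_{i+1}=-1$, and all other products vanish.

**Proposition 5.** *There is a Spin$^c$ structure $\mathfrak s$ on $X$ with $F_{-X,\mathfrak s}(c(\xi))=c(\xi_\kappa^-)$ and*
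$$\varepsilon\langle c_1(\mathfrak s),v_1\rangle=\operatorname{rot}(K)+m-t-1,\qquad \varepsilon\langle c_1(\mathfrak s),v_i\rangle=m_i-2\quad(i\ge2).$$

*Proof.* **The open book.** Put $K_1,\dots,K_\rho$ on a page of an open book $(S,\phi)$ as in (S2). The page is a ribbon of a graph containing this link. So there are disjoint arcs from $\partial S$ to the right sides of the $K_i$, otherwise missing the link.

Put $N=\rho+\ell-1$ and
$$(n_1,\dots,n_N)=(\underbrace{1,\dots,1}_{\rho-1},\ \nu_1+2,\ \dots,\ \nu_{\ell-1}+2,\ \nu_\ell+1).$$
For $i=1,\dots,N$ in turn, perform the $n_i$-move along a curve $J_i$, creating a boundary component $B_i$. The curves are chosen as follows.

- For $i\le\rho$, take $J_i=K_i$, with the arc just chosen.
- For $i>\rho$, take $J_i$ parallel to $B_{i-1}$, with a short arc to $B_{i-1}$.

Call the result $(S',\phi')$. All the new twisting curves are disjoint, so the new twists commute.

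By (S3), the curve parallel to the boundary component created in move $\rho+j-1$ is $K^{(j)}$. For $j<\ell$, it receives $\nu_j+1$ right twists from that move and one left twist from the next. For $j=\ell$, it receives $\nu_\ell$ right twists. Each $K_i$ receives one left twist, and the remaining twists are those of the stabilizations. This is exactly the diagram (S1), so $(S',\phi')$ supports $\xi^-_\kappa$.

**The cobordism.** By Lemma 4, capping off $B_N,\dots,B_1$ returns $(S,\phi)$. The associated cobordism has handles along the $K_i$ with framings $t+n_i$. Its other handles form a chain of meridians attached to $K_\rho$, with framings $n_{\rho+1},\dots,n_N$.

For $i=\rho,\dots,2$, slide $K_i$ over $K_{i-1}$, which has framing $t+1$. This turns $K_i$ into a meridian of $K_{i-1}$ with linking number $-1$ and framing
$$(t+n_i)+(t+1)-2t=n_i+1.$$
We obtain a chain with framings
$$t+n_1,\quad n_2+1,\ \dots,\ n_\rho+1,\quad n_{\rho+1},\ \dots,\ n_N.$$
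All but the first are at least 2. The Kirby moves took place in a tubular neighborhood of $K$, so the continued fraction of these framings is the surgery slope $p/q$. By uniqueness, $N=k$, the framings are $m_1,\dots,m_k$, and the cobordism is $X$.

Each knot $T_i$ lies in a solid torus neighborhood of one of $K_1,\dots,K_\rho$, so it is nullhomologous. Proposition 2 now gives $\mathfrak s$ with $F_{-X,\mathfrak s}(c(\xi))=c(\xi^-_\kappa)$.

**The Chern numbers.** Let $d_i$ be the arc $d$ of the $i$th move. For $i\le\rho$, let $\widehat G_i$ be the copy of $G$ bounded by $K_i$, closed up with the core of the handle along $K_i$. Take $a$ as in Lemma 3 for this copy of $G$. By Lemma 4(c), $\widehat G_i=h(a+d_i)$. Therefore
$$\varepsilon\langle c_1(\mathfrak s),\widehat G_i\rangle=\omega(a)+\operatorname{wind}(K_i)+n_i-1=\operatorname{rot}(K)+n_i-1.$$
Since $v_1=\widehat G_1$ and $n_1=m-t$, this is the claim for $v_1$.

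For $2\le i\le\rho$ we have $v_i=\widehat G_i-\widehat G_{i-1}$ and $n_{i-1}=1$. So the value on $v_i$ is $n_i-1=m_i-2$.

For $i>\rho$, the curve $J_i$ bounds a cap in $S$, and $\operatorname{wind}(J_i)=-1$. In $X$ this cap is the cocore of the previous handle, which is isotopic to a meridian disk of $J_{i-1}$. Hence $v_i=h(d_i)$, and the value on $v_i$ is $\omega(d_i)=n_i-2=m_i-2$. ∎

## 5. Proof of Theorem 1

Let $P$ be the linear plumbing with weights $-m_2,\dots,-m_k$, so that $\partial P=L(q,r)$. If $k=1$, let $P$ be the 4-ball. Attach the handles of $X$ along the meridians first and the handle along $K$ last. This gives
$$X=X_0\cup W,\qquad X_0=(Y\times I)\,\natural\,(-P).$$
Take $\mathfrak s$ from Proposition 5, and use the same letter for its restrictions. View the punctured $P$ as a cobordism from $S^3$ to $L(q,r)$, and define
$$\tilde c=F_{P,\mathfrak s}(1).$$
Since $P$ is simply connected, $\mathfrak s|_P$ is determined by the numbers $\langle c_1(\mathfrak s),v_i\rangle=\varepsilon(m_i-2)$. So $\tilde c$ depends only on $q$ and $r$.

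**Naturality.** The cobordism $-X_0$ has a Heegaard triple that is a connected sum at the basepoint. Hence $F_{-X_0,\mathfrak s}(c(\xi))=c(\xi)\otimes\tilde c$.

The restriction $H^1(X_0)\to H^1(Y\#-L(q,r))$ is onto. By Mayer–Vietoris, a Spin$^c$ structure on $X$ is therefore determined by its restrictions to $X_0$ and $W$. The composition law has a single term, and
$$F_{-W,\mathfrak s}(c(\xi)\otimes\tilde c)=F_{-X,\mathfrak s}(c(\xi))=c(\xi_\kappa^-).$$

**The class $\tilde c$ is nonzero.** This is clear if $k=1$. Otherwise, blow up a point of $S^4$. Then blow up $m_2-1$ generic points of the exceptional sphere, then $m_3-1$ generic points of the newest exceptional sphere, and so on up to $m_k-1$. The proper transforms of the $k-1$ spheres on which we blew up form a chain whose neighborhood is $P$. In it, $v_i$ is one exceptional class minus $m_i-1$ others.

Consider the Spin$^c$ structure with $c_1=-\varepsilon$ on every exceptional class. Its Chern class takes the value $\varepsilon(m_i-2)$ on $v_i$, so it restricts to $\mathfrak s|_P$. Remove one ball inside $P$ and one outside. By (H2), the resulting map on $\widehat{HF}(S^3)$ is an isomorphism. It factors through $F_{P,\mathfrak s}$, because $\partial P$ is a rational homology sphere. Hence $\tilde c\ne0$, and (1) is proved.

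**The Chern number.** The Euclidean algorithm for $q/r=[m_2,\dots,m_k]$ gives integers
$$q_1=q,\quad q_2=r,\quad\dots,\quad q_k=1,\quad q_{k+1}=0,\qquad m_iq_i=q_{i-1}+q_{i+1}\quad(2\le i\le k).$$
In $H_2(X)$, the class $\widetilde G$ is $qv_1$ plus a combination of $v_2,\dots,v_k$, and it is orthogonal to $v_2,\dots,v_k$. Since $P$ is definite, this forces $\widetilde G=\sum_i q_iv_i$. The following sum telescopes:
$$\sum_{i=2}^k(m_i-2)q_i=\sum_{i=2}^k(q_{i-1}-2q_i+q_{i+1})=q-r-1.$$
Proposition 5 now gives
$$\varepsilon\langle c_1(\mathfrak s),\widetilde G\rangle=q(\operatorname{rot}(K)+m-t-1)+q-r-1=p+(\operatorname{rot}(K)-t)q-1.$$
This is (2). ∎

*Remark.* In [MT] the class $\widetilde G$ need only be specified modulo $H_2(Y)$. That ambiguity is harmless when $c_1(\xi)$ is torsion. Indeed, Proposition 2 and the proof of Lemma 3, with $J$ empty, show that $c_1(\mathfrak s)=\varepsilon c_1(\xi)$ on $H_2(Y)$.

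## References

[B] J. A. Baldwin, *Capping off open books and the Ozsváth–Szabó contact invariant*, J. Symplectic Geom. 11 (2013); arXiv:0901.3797.

[BEV] K. Baker, J. Etnyre and J. Van Horn-Morris, *Cabling, contact structures and mapping class monoids*, J. Differential Geom. 90 (2012).

[DG] F. Ding and H. Geiges, *A Legendrian surgery presentation of contact 3-manifolds*, Math. Proc. Cambridge Philos. Soc. 136 (2004).

[DGS] F. Ding, H. Geiges and A. Stipsicz, *Surgery diagrams for contact 3-manifolds*, Turkish J. Math. 28 (2004).

[E] J. Etnyre, *Lectures on open book decompositions and contact structures*, Clay Math. Proc. 5 (2006).

[EO] J. Etnyre and B. Ozbagci, *Invariants of contact structures from open books*, Trans. Amer. Math. Soc. 360 (2008); arXiv:math/0605441.

[HKM] K. Honda, W. Kazez and G. Matić, *On the contact class in Heegaard Floer homology*, J. Differential Geom. 83 (2009).

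[LS1] P. Lisca and A. Stipsicz, *Ozsváth–Szabó invariants and tight contact three-manifolds, I*, Geom. Topol. 8 (2004).

[LS2] P. Lisca and A. Stipsicz, *Contact surgery and transverse invariants*, J. Topol. 4 (2011); arXiv:1005.2813.

[MT] T. Mark and B. Tosun, *Naturality of Heegaard Floer invariants under positive rational contact surgery*, J. Differential Geom. 110 (2018); arXiv:1509.01511.

[MV] H. Min and K. Varvarezos, *On contact invariants in bordered Floer homology*, arXiv:2410.05511.

[OS1] P. Ozsváth and Z. Szabó, *Holomorphic disks and topological invariants for closed three-manifolds*, Ann. of Math. 159 (2004).

[OS2] P. Ozsváth and Z. Szabó, *Holomorphic triangles and invariants for smooth four-manifolds*, Adv. Math. 202 (2006); arXiv:math/0110169.

[OS3] P. Ozsváth and Z. Szabó, *Heegaard Floer homology and contact structures*, Duke Math. J. 129 (2005).

[W] S. Wan, *Naturality of Legendrian LOSS invariant under positive contact surgery*, arXiv:2306.09516.
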